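\documentclass[12pt,a4paper]{article}
\usepackage{theorem,latexsym,amsfonts,amssymb,amsmath}
\usepackage[all]{xy}
\theoremstyle{change}
\theorembodyfont{\rm}
\newtheorem{prop}{Proposition:}[section]
\newtheorem{coro}[prop]{Corollary:}
\newtheorem{defi}[prop]{Definition:}
\newtheorem{exa}[prop]{Example:}
\newtheorem{lem}[prop]{Lemma:}
\newtheorem{nr}[prop]{}
\newtheorem{theo}[prop]{Theorem:}
\newenvironment{rema}{\par\noindent\textbf{Remark:}}{\par}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill\ensuremath{\square}\par\medskip}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{\textbf{Realizing Fibrations over Simplicial Dold Spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schwamberger and Vogt showed that the fat realization of simplicial spaces
preserves fibration sequences, up to genuine homotopy equivalence, when the base
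is path-connected and numerably contractible in each dimension. We give an
elementary proof. After a change of base the fibration is locally trivial in a
simplicial sense, and two explicit homotopies carry this local triviality over to
the realization. The proof applies to all homotopy pullbacks over such a base. We
also show by an example that the theorem needs degeneracy maps.
\end{abstract}

\section{Introduction}
A \textit{Dold space}, or \textit{numerably contractible space}, is a space with a
numerable cover by subsets whose inclusions are nullhomotopic. Every $CW$-complex
is a Dold space, but a Dold space need not have the homotopy type of a
$CW$-complex. Throughout, spaces are arbitrary topological spaces, and homotopy
pullbacks are defined by genuine homotopy equivalences. We write $\|X\|$ for the
fat realization of a simplicial space $X$, and prove:

\begin{theo}\label{main}
Let the left square below be a commutative square of simplicial spaces which is a
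homotopy pullback in each dimension.
$$
\xymatrix{A\ar[r]\ar[d] & E\ar[d]^p\\ B\ar[r] & X}
\qquad\qquad
\xymatrix{\|A\|\ar[r]\ar[d] & \|E\|\ar[d]\\ \|B\|\ar[r] & \|X\|}
$$
If every $X_n$ is a path-connected Dold space, then the right square is a homotopy
pullback.
\end{theo}

\begin{coro}\label{fiber}
Let $p:E\to X$ be a map of based simplicial spaces with dimensionwise homotopy
fiber $F$. If every $X_n$ is a path-connected Dold space, then
$\|F\|\to\|E\|\to\|X\|$ is a homotopy fiber sequence. In particular,
$\|\Omega X\|\simeq\Omega\|X\|$.
\end{coro}

The corollary is the main result of Schwamberger and Vogt \cite[4.11, 4.12]{SV}.
They deduce the theorem from it when the square is based and the $B_n$ are
path-connected Dold spaces as well \cite[4.15]{SV}. We do not need these extra
assumptions.

One correction is necessary. Whereas the abstract and 4.15 of \cite{SV} concern
simplicial spaces, 4.11 and 4.12 are worded for semisimplicial ones. In that
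generality they are false, as Example \ref{counter} shows. The applications made
in \cite{SV} use only the simplicial case.

The proof in \cite{SV}, whose idea is attributed there to D. Puppe, resolves each
$X_n$ by a simplicial space built from its loop space, and then interchanges two
realizations. It applies V. Puppe's theorem on realizations of homotopy cartesian
maps \cite{VP} twice. It also uses that certain realizations are Dold spaces, that
homotopy pullbacks over Dold spaces are detected on fibers, and that $\|-\|$
preserves products up to homotopy. For weak equivalences there are proofs by
quasifibrations \cite[12.7]{May}, by the homotopy theory of bisimplicial sets
\cite[B.4]{BF}, and by descent \cite{Rezk}; see also \cite{And} and
\cite[5.5.6.17]{Lurie}. These do not give genuine homotopy equivalences.

Our argument starts from a simple observation. By the Dold condition, a fibration
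over $X_n$ is fiber homotopy trivial over the members of a numerable cover. The
only difficulty is that the covers and trivializations for different $n$ are
unrelated. We replace $X$ by a dimensionwise equivalent simplicial space on which
they can be chosen simplicially, and then realize them. No bisimplicial spaces,
quasifibrations or descent theorems for realizations occur, and the product theorem
comes out as the case $X=\ast$. Apart from homotopy invariance, we quote only
Dold's theorem that a map which is numerably locally fiber homotopy trivial is
equivalent to a fibration.

Several ingredients are borrowed. Describing a realization by finite subsets of the
interval is due to Besser, Grayson and Drinfeld; see \cite{Dr}. Taking unions of
such subsets amounts to the classical triangulation of a product of simplices. For
fat realizations of products and strict pullbacks compare \cite[2.23]{GH}. The
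cut-off in \ref{compare} is the usual device for making a partition of unity
locally finite. The space $Y$ of \ref{base} is a form of Milnor's join \cite{Mi}
and of Segal's \v{C}ech construction \cite{Se1}, written with step functions in the
manner of Hartman and Mycielski \cite{HM}. Local triviality of realizations of
simplicial principal bundles is proved in \cite{RS}. What we have not found in the
literature is the space $Q(p)$ of \ref{local} and its combination with \ref{base}.

Section 2 lists the results we quote and describes the fat realization by cuts of
the interval. Section 3 proves the theorem for locally trivial maps, and Section 4
reduces the general case to this one. Section 5 contains the counter example.

\section{Fat realizations and cuts}
Let $I=[0,1]$. The mapping path fibration of a map $p:E\to X$ is
$$
w:W(p)=\{(e,\omega)\in E\times X^I;\ \omega(0)=p(e)\}\longrightarrow X,
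\qquad w(e,\omega)=\omega(1).
$$
Constant paths give a homotopy equivalence $E\to W(p)$ which commutes with the maps
to $X$. A commutative square as in \ref{main} is a \textit{homotopy pullback} if
the induced map $A\to B\times_XW(p)$ is a homotopy equivalence. This property is
invariant under maps of squares which are homotopy equivalences at all four corners
\cite{BH}. We use two further classical results.

\begin{nr}\label{dold}\textbf{Theorem} \cite[5.12, 6.1]{Dold}:
Suppose $q:Q\to Z$ is fiber homotopy equivalent to a product projection over each
member of a numerable cover of $Z$. Then $Q\to W(q)$ is a fiber homotopy
equivalence over $Z$. Hence every pullback square along $q$ is a homotopy pullback.
\end{nr}

\begin{nr}\label{segal}\textbf{Proposition} \cite[A.1(ii)]{Se2}:
A map of simplicial or semisimplicial spaces which is a homotopy equivalence in each
dimension induces a homotopy equivalence of fat realizations.
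\end{nr}

We regard a space as a constant simplicial space. Thus a \textit{homotopy} of
simplicial maps is a simplicial map $X\times I\to X'$.

Let $R$ be the set of finite subsets of $I$ which contain $0$ and $1$, with the
Hausdorff metric. The points of $S\in R$ are its \textit{cuts}. The components of
$I\setminus S$ are its \textit{gaps}, numbered from left to right starting with
$0$. Union is a continuous map $R\times R\to R$. For $T\in R$ and $\lambda\in I$ put
$$
T^\lambda=\lambda T\cup\{1\}.
$$
This is continuous in $(T,\lambda)$, with $T^0=\{0,1\}$ and $T^1=T$. In particular,
$R$ is contractible.

\begin{defi}\label{def}
For a simplicial space $X$, let $\st X$ be the set of pairs $\xi=(S,x)$, where
$S=S(\xi)\in R$ has $n+1$ gaps and $x\in X_n$, for some $n\ge0$. A sequence
$a=(a_0\le\dots\le a_k)$ in $I\setminus S$ determines an order preserving map
$\beta:[k]\to[n]$, such that $a_j$ lies in gap $\beta(j)$. We call
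$$
\xi|a=\beta^\ast x\in X_k
$$
a \textit{sample} of $\xi$. We give $\st X$ the coarsest topology for which
$\xi\mapsto S(\xi)$ is continuous and each $\xi\mapsto\xi|a$ is continuous on the
open set where it is defined.
\end{defi}

A point of $\st X$ is determined by its cuts and its samples, and a map into
$\st X$ is continuous iff its cuts and its samples are. This gives the following
two facts.

\begin{nr}\label{limits}
The functor $\st{-}$ preserves pullbacks, and $\st K=R\times K$ for a constant
simplicial space $K$. Hence $\st\ast=R$ and $\st{X\times I}=\st X\times I$, so
$\st-$ preserves homotopies.
\end{nr}

\begin{nr}\label{action}
The monoid $(R,\cup)$ acts naturally on $\st X$ by adding cuts:
$$
T\cdot(S,x)=(T\cup S,\sigma^\ast x),
$$
where $\sigma$ sends each gap of $T\cup S$ to the gap of $S$ containing it. The
action is continuous, because $(T\cdot\xi)|a=\xi|a$ whenever the left side is
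defined. If $T\subset S(\xi)$, then $T\cdot\xi=\xi$.
\end{nr}

\begin{prop}\label{compare}
There is a natural homotopy equivalence $\|X\|\to\st X$.
\end{prop}

\begin{proof}
Given $(x,t)\in X_n\times\Delta^n$, cut $I$ into consecutive intervals of lengths
$t_0,\dots,t_n$, and take the face of $x$ spanned by the $i$ with $t_i>0$. This
defines a point $[x,t]\in\st X$. Each point of $\|X\|$ has a unique representative
with all $t_i>0$, so we obtain a natural bijection $\|X\|\to\st X$. We identify the
two sets and compare the topologies by the following criterion.

\smallskip
$(\ast)$ \textit{A net $[x',t']$ converges to $[x,t]$ in $\st X$ if there are order
preserving injections $\alpha$, varying with the net, such that
$\alpha^\ast x'\to x$ and $t'_{\alpha(i)}\to t_i$ for all $i$.}

\smallskip
Indeed, the sum of the other coordinates of $t'$ tends to $0$. So the cuts converge,
and the $\alpha(i)$-th interval of $t'$ tends to the $i$-th interval of $t$. If a
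sample of $[x,t]$ is $\beta^\ast x$, the corresponding sample of $[x',t']$ is
therefore eventually $\beta^\ast\alpha^\ast x'$, which tends to $\beta^\ast x$.

Taking $\alpha=\id$ shows that $\|X\|\to\st X$ is continuous. For a nonzero vector
$t$ with nonnegative entries, let $\rho(t)$ be the vector with entries
$\max(0,t_i-\frac12\max_jt_j)$, rescaled to have sum $1$. Since $\rho$ commutes with
inserting zeros,
$$
h_\lambda[x,t]=[x,(1-\lambda)t+\lambda\rho(t)]
$$
defines a homotopy on $\|X\|$ with $h_0=\id$. It remains to show that
$h_1:\st X\to\|X\|$ and $h:\st X\times I\to\st X$ are continuous, for then $h_1$ is
a homotopy inverse.

Fix $\xi_0=[x,t]$ with all $t_i>0$, and let $a=(a_0,\dots,a_n)$ be the midpoints of
its gaps. For $\xi$ near $\xi_0$ in $\st X$, the $a_i$ lie in distinct gaps of $\xi$.
The vector $\ell(\xi)$ of the lengths of these gaps is continuous in $\xi$, and
$\ell(\xi_0)=t$. So the other gaps have total length close to $0$, and $\rho$ gives
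them weight $0$. Hence, near $\xi_0$,
$$
h_1(\xi)=[\,\xi|a,\ \rho(\ell(\xi))\,],
$$
which factors continuously through $X_n\times\Delta^n$. Moreover, the coordinates of
$h_\lambda(\xi)$ belonging to the chosen gaps are
$(1-\lambda)\ell(\xi)+\lambda\rho(\ell(\xi))$, and the corresponding face is
$\xi|a$. Both are continuous in $(\xi,\lambda)$, so $(\ast)$ shows that $h$ is
continuous at each point $(\xi_0,\lambda_0)$.
\end{proof}

\section{Locally trivial maps}

\begin{defi}\label{triv}
A map $p:D\to Y$ of simplicial spaces is \textit{trivial} if it is fiber homotopy
equivalent to a projection $Y\times F\to Y$, all maps and homotopies being
simplicial. It is \textit{locally trivial} if there are a space $K$, a numerable
cover $\mathcal O$ of $K$ and a simplicial map $\tau:Y\to K$ such that $p$ is
trivial over $\tau^{-1}(O)$ for each $O\in\mathcal O$.
\end{defi}

\begin{prop}\label{local}
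Let $p:D\to Y$ be locally trivial and let $g:B\to Y$ be any simplicial map. Then
the fat realization of the pullback square
$$
\xymatrix{B\times_YD\ar[r]\ar[d]_{g^\ast p} & D\ar[d]^p\\ B\ar[r]^g & Y}
$$
is a homotopy pullback.
\end{prop}

\begin{proof}
By \ref{compare} we may use $\st-$ in place of $\|-\|$. For any simplicial map
$p:D\to Y$ define
$$
Q(p)=\{(\eta,d)\in\st Y\times\st D;\ \ p(d)=S(d)\cdot\eta\},
$$
a space over $\st Y$ by the first projection. Its fiber over $\eta$ consists of
those $d$ whose image arises from $\eta$ by adding cuts. This construction has
three properties.

\smallskip
(1) \textit{The natural map $i:\st D\to Q(p)$, $i(d)=(p(d),d)$, is a homotopy
equivalence.} The projection $r(\eta,d)=d$ satisfies $ri=\id$, and
$$
(\eta,d)\longmapsto\bigl(S(d)^\lambda\cdot\eta,\ S(d)^\lambda\cdot d\bigr)
$$
is a homotopy in $Q(p)$ from the identity to $ir$.

\smallskip
(2) \textit{For every $g:B\to Y$ we have $Q(g^\ast p)=\st B\times_{\st Y}Q(p)$.}
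By \ref{limits}, a point on the left is a triple $(b,b',d)$ with $b'=S(d)\cdot b$
and $g(b')=p(d)$. So $b'$ is a continuous function of $(b,d)$, and the remaining
condition is $p(d)=S(d)\cdot g(b)$.

\smallskip
(3) \textit{If $p$ is trivial, then $Q(p)\to\st Y$ is fiber homotopy equivalent to
a product projection.} Simplicial maps and homotopies over $Y$, applied to the
coordinate $d$, give maps and homotopies over $\st Y$. So we may assume that $p$ is
a projection $Y\times F\to Y$, and then by (2) that $Y=\ast$. In this case
$$
Q(p)=\{(T,f)\in R\times\st F;\ \ T\subset S(f)\}.
$$
The homotopy
$$
(T,f)\longmapsto(T,\ T^\lambda\cdot f)
$$
of $R\times\st F$ is fiberwise over $R$. It starts at the identity, keeps $Q(p)$
inside $Q(p)$, and ends in $Q(p)$. Hence the inclusion $Q(p)\subset R\times\st F$ is
a fiber homotopy equivalence.

\smallskip
Now let $p$ be locally trivial. The preimages of the sets $O\in\mathcal O$ under
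$\st Y\to\st K=R\times K\to K$ form a numerable cover of $\st Y$. By \ref{limits}
they are the spaces $\st{\tau^{-1}(O)}$. So (2) and (3) show that Theorem \ref{dold}
applies to $Q(p)\to\st Y$. Using (2) again, we find that
$$
\xymatrix{Q(g^\ast p)\ar[r]\ar[d] & Q(p)\ar[d]\\ \st B\ar[r] & \st Y}
$$
is a homotopy pullback. By (1) we may replace its top row by
$\st{B\times_YD}\to\st D$.
\end{proof}

\section{Simplicial Dold spaces}
A map $\pi$ is \textit{shrinkable} if it has a section $s$ such that $s\pi$ is
fiberwise homotopic to the identity. Every pullback of a shrinkable map is
shrinkable, and hence a homotopy equivalence.

\begin{lem}\label{base}
Let $X$ be a simplicial space such that every $X_n$ is a path-connected Dold space.
Then there is a simplicial map $\pi:Y\to X$ such that
\begin{enumerate}
\item each $\pi_n:Y_n\to X_n$ is shrinkable,
\item for every simplicial map $p:E\to X$, the projection $Y\times_XW(p)\to Y$ is
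locally trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a point of $X_0$, and denote it and its degeneracies by $\ast$. Let $Y_n$
consist of the triples $y=(x,T,\gamma)$, where $x\in X_n$, $T\in R$, and $\gamma$
labels each gap of $T$ by a path in $X_n$ from $\ast$ to $x$. For
$a\in I\setminus T$ let $\gamma_a\in X_n^I$ be the label of the gap containing $a$.
Give $Y_n$ the coarsest topology for which $x$ and $T$ are continuous and each
$\gamma_a$ is continuous on the open set where $a\notin T$. Since $\gamma_a$ is
locally independent of $a$, it is jointly continuous in $(y,a)$. The simplicial
operators of $X$ act on $x$ and on the labels, and leave $T$ fixed. This defines a
simplicial space $Y$ with simplicial maps
$$
\pi:Y\to X,\quad \pi(y)=x,\qquad\qquad \tau:Y\to R,\quad \tau(y)=T.
$$

(1) Take a locally finite partition of unity $\{u_j;\ j\in J\}$ on $X_n$ such that
the inclusions of the open sets $V_j=\{u_j>0\}$ are nullhomotopic. As $X_n$ is
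path-connected, there are maps $\delta_j:V_j\to X_n^I$ such that $\delta_j(x)$ is a
path from $\ast$ to $x$. Order $J$ totally. For $x\in X_n$, cut $I$ into consecutive
intervals of lengths $u_j(x)$, and label the $j$-th one by $\delta_j(x)$ if it has
positive length. This defines a section $s:X_n\to Y_n$. It is continuous: locally
only finitely many $j$ occur, the cuts are the partial sums of the $u_j$, and a
point in the interior of the $j$-th interval stays there when $x$ is varied slightly.

For $y\in Y_n$ let $H_\lambda(y)$ consist of the cuts and labels of $s\pi(y)$
compressed linearly into $[0,\lambda]$, followed by those of $y$ compressed into
$[\lambda,1]$. A part of length $0$ is omitted. The cuts vary continuously with
$(y,\lambda)$, and $\lambda$ is always one of them. The label at a point $a$ which is
not a cut is that of $s\pi(y)$ at $a/\lambda$ if $a<\lambda$, and that of $y$ at
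$(a-\lambda)/(1-\lambda)$ if $a>\lambda$. So $H$ is continuous, and it is a fiberwise
homotopy from the identity to $s\pi$.

(2) The sets $O_a=\{T;\ a\notin T\}$, $0<a<1$, form an open cover of the metric space
$R$, hence a numerable one. Let $U=\tau^{-1}(O_a)$ and $F=w^{-1}(\ast)\subset W(p)$.
Concatenation with the path $\gamma_a$ and with its reverse $\overline{\gamma}_a$
gives maps over $U$,
$$
\begin{array}{ll}
U\times F\to U\times_XW(p),\qquad & (y,e,\omega)\mapsto(y,e,\omega\cdot\gamma_a),\\[1ex]
U\times_XW(p)\to U\times F, & (y,e,\omega)\mapsto(y,e,\omega\cdot\overline{\gamma}_a).
\end{array}
$$
The usual homotopies, which cancel a path against its reverse, show that they are
inverse fiber homotopy equivalences. These maps and homotopies only concatenate and
reparametrize paths, so they commute with all simplicial operators.
\end{proof}

\noindent\textbf{Proof of \ref{main}:}
Let $W=W(p)$ and take $\pi:Y\to X$ from \ref{base}. Put $B'=B\times_XY$ and
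$D=Y\times_XW$. There are maps of commutative squares
$$
\vcenter{\xymatrix@C=3ex{A\ar[r]\ar[d] & E\ar[d]\\ B\ar[r] & X}}
\quad\longrightarrow\quad
\vcenter{\xymatrix@C=3ex{B\times_XW\ar[r]\ar[d] & W\ar[d]\\ B\ar[r] & X}}
\quad\longleftarrow\quad
\vcenter{\xymatrix@C=3ex{B'\times_YD\ar[r]\ar[d] & D\ar[d]\\ B'\ar[r] & Y}}
$$
Both are dimensionwise homotopy equivalences at all four corners. For the first this
follows from the hypothesis. For the second it follows from \ref{base}(1), since each
of its four components is a pullback of $\pi$. The realization of the right square is
a homotopy pullback by \ref{base}(2) and \ref{local}. By \ref{segal}, so is the
realization of the left square.
\hfill$\square$

\bigskip
\noindent\textbf{Proof of \ref{fiber}:}
Apply \ref{main} to the pullback $F=\ast\times_XW(p)$ along the dimensionwise
fibration $w$. The space $\|\ast\|\simeq R$ is contractible, and $\|E\|\to\|W(p)\|$
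is a homotopy equivalence which commutes with the maps to $\|X\|$. This identifies
$\|F\|$ with the homotopy fiber of $\|p\|$, up to homotopy equivalence. For the last
statement take $E=\ast$.
\hfill$\square$

\section{A counter example}
Degeneracies entered our proof through the samples of \ref{def} and the action
\ref{action}. They cannot be dispensed with.

\begin{exa}\label{counter}
For a based space $Z$, let $Z[1]$ be the based semisimplicial space which is $Z$ in
dimension $1$ and a point in all other dimensions. All its face maps are constant. If
$Z$ is a based $CW$-complex, then $\|\ast\|$ is a contractible subcomplex of
$\|Z[1]\|$ whose quotient is the reduced suspension $\Sigma Z$. So
$\|Z[1]\|\simeq\Sigma Z$.

Take $X=S^1[1]$ and $p:\ast\to X$. Every $X_n$ is a path-connected Dold space. The
homotopy fiber of $\|p\|$ is homotopy equivalent to $\Omega S^2$, whose fundamental
group is $\mathbb Z$. The dimensionwise homotopy fiber is $(\Omega S^1)[1]$, and by
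\ref{segal} its realization is homotopy equivalent to
$\|\mathbb Z[1]\|\simeq\Sigma\mathbb Z$. This is an infinite wedge of circles, whose
fundamental group is not abelian. Hence both statements of \ref{fiber} fail for
semisimplicial spaces, even up to weak equivalence.
\end{exa}

\begin{rema}
The step of the proof of \cite[4.11]{SV} which requires degeneracies is the
assertion that fat realization preserves products up to homotopy.
\end{rema}

\end{document}
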